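# Ladders and the global spectra of simple curve singularities: short proofs without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doherty, Faber and Ingalls showed that ladders compute minimal approximations of Cohen–Macaulay modules. They then determined by computer the global spectra of the ADE curves, with $D_n$ restricted to $n\le 13$. We give elementary proofs of both results. The second proof covers every $D_n$ and so settles their conjecture.

## 1. Results

Let $(R,\mathfrak m)$ be a Henselian Cohen–Macaulay local ring of dimension at most $2$, with a canonical module $\omega$ and an isolated singularity. Our $R$-modules are maximal Cohen–Macaulay. They form a Krull–Schmidt category, whose radical we denote by $J$. Maps between modules with no common summand are radical, and a split monomorphism plus a radical map is a split monomorphism.

Every $Y$ has a *$\tau$-sequence*. This is an exact sequence $0\to\tau Y\xrightarrow{\alpha}\theta Y\xrightarrow{\beta}Y$ of radical maps such that

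- **(R)** every radical map to $Y$ factors through $\beta$;
- **(L)** every radical map from $\tau Y$ factors through $\alpha$.

For a nonfree indecomposable it is the Auslander–Reiten (AR) sequence [LW, Ch. 13]. For $Y=R$ it is $0\to0\to\mathfrak m\to R$ in dimension at most $1$, and the fundamental sequence $0\to\omega\to\theta R\to R$ in dimension $2$ [Y, Ch. 11].

Let $\mathcal C$ be a full subcategory closed under sums and summands. A *ladder of length $N\le\infty$* for $X$ consists of $\tau$-sequences
$$0\to\tau Y_n\xrightarrow{\alpha_n}Z_n\oplus Y_{n+1}\oplus P_{n+1}\xrightarrow{\beta_n}Y_n\qquad(0\le n<N).$$
Here $Y_0=X$, $Z_0=0$, $P_{n+1}\in\mathcal C$, and $Y_{n+1}$ has no summand in $\mathcal C$. Write $b_n=\beta_n|_{Z_n}$, and let $r_{n+1}:\tau Y_n\to Y_{n+1}$ be the corresponding component of $\alpha_n$. We require
$$\tau Y_{n-1}=Z_n\oplus U_n,\qquad r_n=(b_n,0)\qquad(1\le n<N).$$
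Since $\beta_n\alpha_n=0$, the $b_n$ are the rungs of a diagram that commutes modulo $\mathcal C$. Put $Y_{-1}=U_0=0$.

**Theorem A.**

1. *Ladders of every finite length exist. Their terms are given, in the free abelian group on the indecomposables, by*
$$Y_{n+1}+P_{n+1}=(\theta Y_n-\tau Y_{n-1})_+,\qquad U_n=(\theta Y_n-\tau Y_{n-1})_-.\tag{1}$$
2. *If $\mathcal C=\operatorname{add}M$, there is an infinite ladder, and almost all $P_n$ and $U_n$ vanish.*
3. *If moreover $R$ has finite Cohen–Macaulay type, there is an exact sequence of radical maps*
$$0\to\bigoplus U_n\xrightarrow{a}\bigoplus P_n\xrightarrow{f}X,$$
*and every radical map from $\mathcal C$ to $X$ factors through $f$. Thus $f$ is a minimal right $\mathcal C$-approximation if $X$ has no summand in $\mathcal C$, and is minimal right $\mathcal C$-almost split if $X\in\mathcal C$. If $M_{\mathfrak p}\neq0$ for all primes $\mathfrak p\ne\mathfrak m$, then $Y_n=Z_n=0$ for large $n$.*

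The *global spectrum* $\operatorname{gs}R$ is the set of finite values of $\operatorname{gl.dim}\operatorname{End}_RM$ for $M\ne0$ [DaFI].

**Theorem B.** *Let $R$ be a complete ADE curve singularity over an algebraically closed field of characteristic zero. Then $\operatorname{gs}R=\{1,\dots,g\}$, with $g$ as follows.*

| type | $A_{2k}$ | $A_{2k+1}$ | $D_4,D_5,E_6$ | $D_n$, all $n\ge6$ | $E_7,E_8$ |
|---|---|---|---|---|---|
| $g$ | 2 | 3 | 4 | 5 | 6 |

### Previous work

Ladders are due to Igusa and Todorov [IT]. The simplest previous existence proof I know is Iyama's, in his theory of $\tau$-categories [I]; see also [INP, §7]. He also obtained the recursion. Iyama and Wemyss lifted ladders from a factor category to compute syzygies [IW, §4].

Building on this, Doherty, Faber and Ingalls obtained Theorem A [DFI, Thm. 3.8]. The standing hypothesis of that section of their paper is $\mathcal C=\operatorname{add}M$. They deduced Theorem B, with $D_n$ restricted to $n\le13$ [DFI, Thm. 4.6], by running through up to $2^{25}-1$ modules per ring on a computer. They conjectured the remaining cases. Faber later studied the values $1,2,3$ for arbitrary curves [F]. I know of no earlier proof of the conjecture, nor of a computer-free proof in types $D$ and $E$.

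Our statement makes two small corrections to [DFI]. It fixes an index in the formula for $U_n$. It also records that termination needs a support condition: if $M$ and $X$ are the two branches of $A_3$, then (1) gives $P_n=0\ne Z_n$ for all $n\ge1$.

### What is new

Theorem A is proved directly from (R) and (L). Iyama's argument uses *special* morphisms, whose isomorphism class survives perturbation by $J^2$. We borrow the idea of perturbing by $J^2$, but allow the earlier rungs to change. This reduces existence to the few lines of Lemma 1. It removes the need for special morphisms, for $\tau$-structures on factor categories, and for lifting a ladder back to modules.

For Theorem B, the enumeration is replaced by reading off the lowest terms of one determinant. One family of examples gives all values above $3$. The only classification result used is the list of AR quivers.

## 2. Proof of Theorem A

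### Existence

**Lemma 1.** *In a ladder of finite length $N\ge1$, one can add any $e\in J^2(\tau Y_{N-1},Y_N)$ to $r_N$ by changing only the maps of the ladder.*

*Proof.* Let $(\alpha,\beta)$ be the last $\tau$-sequence, and view $e$ as a map to its middle term. By (L), $e=h\alpha$ for a radical endomorphism $h$. Replace $(\alpha,\beta)$ by the isomorphic sequence $((1+h)\alpha,\ \beta(1+h)^{-1})$. This adds $e$ to $r_N$ and changes $b_{N-1}$ by an element of $J^2$. If $N>1$, change $r_{N-1}$ to match, by induction. ∎

A ladder of length $1$ is just a decomposition $\theta X=Y_1\oplus P_1$. Given a ladder of length $N$, use (R) to factor $r_N$ through a map $s:\tau Y_{N-1}\to\theta Y_N$. By Krull–Schmidt, we can write $\tau Y_{N-1}=Z_N\oplus U_N$ with $s|_{Z_N}$ split monic and $s|_{U_N}$ radical. Then $r_N|_{U_N}\in J^2$, and Lemma 1 lets us replace it by zero. Writing a complement of $s(Z_N)$ as $Y_{N+1}\oplus P_{N+1}$ extends the ladder.

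Earlier modules never change in this process. Earlier maps change only when $U_N\ne0$.

### The exact sequence

Write $P_{\le n}=P_1\oplus\dots\oplus P_n$, and similarly $U_{\le n}$. As in [IW] and [DFI], put $B_n=Y_n\oplus P_{\le n}$. Let $\varphi_n:B_{n+1}\to B_n$ be $\beta_n$ on $Y_{n+1}\oplus P_{n+1}$ and the identity on $P_{\le n}$. Set $f_n=\varphi_0\cdots\varphi_{n-1}:B_n\to X$, so that $f_n|_{Y_n}\in J^n$.

**Lemma 2.**

- **(a)** *The kernel of $f_n$ is a radical map $a_n:\tau Y_{n-1}\oplus U_{\le n-1}\to B_n$ with $Y_n$-component $(r_n,0)$.*
- **(b)** *Every radical map $\psi:L\to X$ with $L\in\mathcal C$ factors through $f_n$.*
- **(c)** *If $\iota:W\to B_n$ is split monic and $f_n\iota=\psi\rho$ with $\psi$ as in (b), then $\rho$ is split monic.*

*Proof.* We prove (a) and (b) by induction, the case $n=0$ being trivial.

(a) Write $a_n(z,u)=(b_nz,\,c(z,u))$ on $Z_n\oplus U_{\le n}$. Let $y\in Y_{n+1}\oplus P_{n+1}$ and $p\in P_{\le n}$. Then $f_{n+1}(y,p)=0$ exactly when $\beta_n(-z,y)=0$ and $p=c(z,u)$ for some, necessarily unique, $(z,u)$. So we may take
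$$a_{n+1}(w,u)=(y,\,c(z,u)),\qquad\text{where }(-z,y)=\alpha_n(w).\tag{2}$$

(b) Suppose $\psi=f_n\psi'$. The $Y_n$-component of $\psi'$ is radical, so by (R) it equals $\beta_n\circ(z,y)$ for some maps $z,y$. Then $\psi'-a_n\circ(z,0)$ also lifts $\psi$, and it factors through $\varphi_n$.

(c) With $\psi=f_n\psi'$, the map $\psi'\rho-\iota$ factors through $a_n$ and so is radical. Hence $\psi'\rho$ is split monic. ∎

### The recursion

**Lemma 3.** *Let $W$ be a summand of $U_n$. Call a map from $W$ negligible if it factors through a radical map $W\to L$ with $L\in\mathcal C$. The following maps are negligible:*

- **(a)** *all maps in $J^n(W,-)$;*
- **(b)** *all maps from $W$ to an indecomposable that is a summand of no $\tau Y_i$.*

*Proof.* Work modulo negligible maps. Let $\gamma_n:W\to\tau Y_{n-1}$ be the inclusion. Recursively, let $\gamma_{i-1}:W\to Z_{i-1}\subseteq\tau Y_{i-2}$ be the first component of $\alpha_{i-1}\gamma_i$. Thus $\gamma_0=0$.

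We have $r_n\gamma_n=0$. If $r_i\gamma_i\equiv0$, then $\alpha_{i-1}\gamma_i\equiv(\gamma_{i-1},0,0)$, and applying $\beta_{i-1}$ gives $r_{i-1}\gamma_{i-1}\equiv0$. So these congruences hold for all $i$.

By (L), the composite of $\gamma_i$ with any radical map therefore factors through $\gamma_{i-1}$, up to a negligible map. Every map from $W$ factors through $\gamma_n$. In both (a) and (b) we can lower the index $n$ times, reaching $\gamma_0=0$. ∎

By definition, $\theta Y_n-\tau Y_{n-1}=Y_{n+1}+P_{n+1}-U_n$. To prove (1), we must exclude a common indecomposable summand $W$ of $U_n$ and $Y_{n+1}\oplus P_{n+1}$. For such a $W$, the map $f_{n+1}|_W$ lies in $J^{n+1}$. By Lemma 3(a) it is a composite $W\to L\to X$ of two radical maps with $L\in\mathcal C$. This contradicts Lemma 2(c), and part 1 is proved.

### Part 2

Generators of the $R$-module $J(M,X)$ give a radical map $M^s\to X$ through which all radical maps from $\mathcal C$ factor. By Lemma 2(c), every $P_{\le n}$ is a summand of $M^s$. By Lemma 2(a), $U_{\le n}$ embeds in $P_{\le n}$. Comparing Hilbert–Samuel multiplicities shows that almost all $P_n$ and $U_n$ vanish. Our construction therefore changes earlier maps only finitely often, and yields an infinite ladder.

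### Part 3

Put $P=\bigoplus P_n$ and $U=\bigoplus U_n$. For large $n$, the maps $f=f_n|_P$ and $a=a_n|_U:U\to P$ are independent of $n$. Also $a$ is injective and $fa=0$.

The sum of all indecomposables has a module-finite endomorphism ring, so some power of $J$ lies in $\mathfrak m\operatorname{Hom}$. For large $n$, Lemma 2(b) thus gives
$$J(M,X)\subseteq f\operatorname{Hom}(M,P)+J^{n+1}(M,X)\subseteq f\operatorname{Hom}(M,P)+\mathfrak mJ(M,X).$$
Nakayama's lemma gives the factorization property.

By (2), the component $Z_n\to P$ of $a_n$ lies in arbitrarily high powers of $J$ as $n$ grows. Hence $\ker f\subseteq a(U)+\mathfrak m^jP$ for all $j$. Krull's intersection theorem gives $\ker f=a(U)$. Since $a$ is radical, $f$ is right minimal.

Finally, assume the support condition. At primes $\mathfrak p\neq\mathfrak m$, both $X$ and $M$ are free and $M$ is nonzero. So for some $j$ every map in $\mathfrak m^j\mathrm{id}_X$ factors through $\mathcal C$. For large $n$ we have $f_n|_{Y_n}\in\mathfrak m^{j+1}\operatorname{Hom}(Y_n,X)$, so this map factors through a radical map from $\mathcal C$ to $X$. Lemma 2(c) gives $Y_n\in\mathcal C$. Hence $Y_n=0$ and $Z_n\subseteq\theta Y_n=0$. ∎

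**Remark.** An infinite ladder *modulo $\mathcal C$* exists even if $\mathcal C$ has no additive generator. Let $I\subseteq\operatorname{Hom}(-,X)$ be generated by the radical maps from $\mathcal C$. By (R), Lemma 2 and induction, $b_n$ presents the functor $(J^n(-,X)+I)/I$ on the factor category, for $n\ge1$. So the maps $b_n$ of two ladders differ, modulo $\mathcal C$, by automorphisms of $Z_n$ and $Y_n$. Take the $n$-th $\tau$-sequence from a ladder of length $n+2$, and glue along these automorphisms.

## 3. Chains and hidden vertices

From now on $R$ is an ADE curve. Then $\tau^2=1$ on nonfree indecomposables, so their $\tau$-orbits are *fixed vertices* or *pairs* $\{V,\tau V\}$. We count $\{R\}$ as a further orbit.

The AR quivers are listed in [Y, Chs. 5 and 9]. They have no multiple arrows. Apart from one loop in type $A_{2k}$, the orbits form a tree $\Gamma$:

- $A_{2k}$: a path consisting of $R$ and then $k$ fixed vertices, the last carrying a loop.
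- $A_{2k+1}$: a path consisting of $R$, then $k$ fixed vertices, then a pair.
- $E_6$: a path consisting of $R$, then two pairs, then two fixed vertices.
- $D_n$, $n$ odd: a path of $n-2$ pairs and then one fixed vertex, with $R$ attached to the second pair.
- $D_n$ for $n$ even, $E_7$, $E_8$: the extended Dynkin diagram, with $R$ the extending vertex and all other orbits pairs.

Adjacent pairs form an oriented $4$-cycle. A fixed vertex forms a $2$-cycle with each member of each adjacent orbit. A pair adjacent to $R$ is joined to it by $V\to R\to\tau V$, except in type $A_1$, where both members form $2$-cycles with $R$.

Fix $M\neq0$, and put $\mathcal C=\operatorname{add}M$ and $\Lambda=\operatorname{End}_RM$. Call an indecomposable *live* if it is not in $\mathcal C$. For live $X$ and $W$, write $X\rightsquigarrow W$ if $W$ is a summand of the kernel of the minimal $\mathcal C$-approximation of $X$. Let $\ell$ be the supremum of the numbers of terms in chains $X_1\rightsquigarrow X_2\rightsquigarrow\cdots$.

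The next lemma is a standard argument of Auslander; compare [IW, §2].

**Lemma 4.** *The global dimension of $\Lambda$ is finite if and only if $\ell$ is. It is at most $\ell+2$, with equality if $R\in\mathcal C$ and $\ell\ge1$.*

*Proof.* Iterated minimal approximations give the minimal projective resolution of $\operatorname{Hom}(M,X)$. Its length is at most $\ell$, and is infinite for some $X$ if $\ell=\infty$. Every finitely generated $\Lambda$-module has a second syzygy $\operatorname{Hom}(M,X)$, where $X$ is the kernel of a map in $\mathcal C$.

If $R\in\mathcal C$, approximations are surjective, so those of live vertices have nonzero kernels. The length $\ell$ is then attained. Moreover, each $X$ is the kernel of a map of free modules, since $R$ is Gorenstein. So each $\operatorname{Hom}(M,X)$ is a second syzygy. ∎

Write $\overline{\operatorname{Hom}}$ for maps modulo those factoring through $\mathcal C$. We use three notions.

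- A live vertex $S$ is *single* if $\tau S\in\mathcal C$. In particular, $R$ is single if it is live.
- The other live vertices fill whole orbits. The connected components of $\Gamma$ restricted to these orbits are the *blocks*. We identify a block with its set of vertices when convenient.
- A live vertex $W$ is *hidden* if $\overline{\operatorname{Hom}}(W,S)=0$ for every single $S$. A hidden vertex is not single, so it lies in a block.

**Lemma 5.** *Let $X$ and $W$ be live.*

- **(a)** *If $X\rightsquigarrow W$, then $W$ is hidden, and is joined to $X$ in $\Gamma$ through orbits containing live vertices.*
- **(b)** *If $W$ occurs in a term $Y_n$ of the ladder of $X$, then $\overline{\operatorname{Hom}}(W,X)\neq0$. This happens whenever there is a directed path of live vertices from $W$ to $X$ that visits no orbit twice.*
- **(c)** *In a block containing a hidden vertex, every orbit has a member with no arrow to a single.*

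*Proof.* (a) Since $\tau^2=1$, no single is the translate of a live vertex. So $W$ is hidden by Theorem A and Lemma 3(b). The second claim follows from (1).

(b) The first claim is Lemma 2(c). For the second, note that $Y_n$ involves only orbits at distance at most $n$ from $X$. Inductively, the vertex of the path at distance $n+1$ occurs in $\theta Y_n$ but not in $\tau Y_{n-1}$. Hence it occurs in $Y_{n+1}$.

(c) Lift the path in $\Gamma$ from the hidden vertex to the given orbit. By (b), its endpoint has no arrow to a single. ∎

If $\ell<\infty$, the terms of a chain after the first are therefore *distinct hidden vertices*. It remains to count hidden vertices, and the next lemma lets us do so block by block.

For a union $T$ of blocks, let $\mathcal C_T\supseteq\mathcal C$ be the subcategory whose live vertices are those of $T$ and the singles adjacent to $T$. A hidden vertex of $T$ is also hidden for $\mathcal C_T$.

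**Lemma 6.** *Let $W\in T$ be hidden for $\mathcal C_T$.*

- **(a)** *$\overline{\operatorname{Hom}}(W,V)=0$ for every indecomposable $V\notin T$.*
- **(b)** *Let $\mathcal C'\supseteq\mathcal C$ contain no vertex of $T$. Let $K,K'$ be the kernels of the minimal $\mathcal C$- and $\mathcal C'$-approximations of a module $X$. Then some map $K\to K'$ induces a surjection $\overline{\operatorname{Hom}}(W,K)\to\overline{\operatorname{Hom}}(W,K')$.*

*Consequently, if $\ell$ is finite for $\mathcal C$, it is finite for $\mathcal C_T$.*

*Proof.* (a) Let $G$ be the sum of the indecomposables outside $T$, and let $V\notin T$ be live. A map $W\to V$ factors through $\mathcal C_T$ if $V$ is adjacent to $T$, and through $\theta V$ otherwise. In either case it factors through a radical map from $\operatorname{add}G$ to $V$. So $\overline{\operatorname{Hom}}(W,G)=J(G,G)\,\overline{\operatorname{Hom}}(W,G)$, which vanishes by Nakayama's lemma.

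(b) Let $f:P\to X$ and $f':P'\to X$ be the approximations, and write $f=f'\lambda$. Then $\lambda$ maps $K$ to $K'$. By (a), any $w:W\to K'\subseteq P'$ factors as $W\xrightarrow{\rho}L\xrightarrow{\psi}P'$ with $L\in\mathcal C$. Choose $\chi$ with $f\chi=f'\psi$. Then $\chi\rho$ lands in $K$, the map $\psi-\lambda\chi$ lands in $K'$, and
$$w=\lambda\chi\rho+(\psi-\lambda\chi)\rho.$$

For the last claim, suppose $X\rightsquigarrow W$ for $\mathcal C_T$. By Lemma 5(a), part (b) applies with $\mathcal C'=\mathcal C_T$. The split monomorphism $W\to K'$ then factors through $K$ up to a radical map. Hence $X\rightsquigarrow W$ for $\mathcal C$. ∎

## 4. Blocks containing hidden vertices

In this section $M$ is faithful and $\ell<\infty$.

**Proposition 7.** *A block $T$ containing a hidden vertex consists of pairs, and has one of two shapes:*

- *a **cap**: one pair, with exactly one single neighbour;*
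- *a **fork**: a path in which exactly one inner orbit, its centre, has a single neighbour.*

*No such block exists in type $A$.*

*Proof.* By Lemma 6 we may assume $\mathcal C=\mathcal C_T$. View $\theta$ and $\tau$ as matrices indexed by the live vertices, discarding summands in $\mathcal C$. Let $H$ and $N$ be the matrices whose $X$-columns are $\sum Y_nt^n$ and the live part of $\sum U_nt^{n+1}$. Their entries are polynomials by Theorem A, and (1) gives
$$(1-t\theta+t^2\tau)H=1+N.$$
Since $\rightsquigarrow$ has no cycles, $N$ is nilpotent. Thus $\det(1-t\theta+t^2\tau)$ is a unit of $\mathbb Z[t]$ with constant term $1$, and
$$\det(1-t\theta+t^2\tau)=1.\tag{3}$$
(This is the graded Cartan determinant argument of [W].)

Give each arrow weight $t$ and each $\tau$-edge $V\to\tau V$ weight $-t^2$. The determinant is a sum over sets of disjoint cycles, in which each cycle contributes the factor $-(\text{its weight})$. By Lemma 5(c), no single lies on a $2$-cycle.

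Suppose $T$ has $e\ge1$ fixed vertices. A loop would give coefficient $-1$ at $t$, so there is none. The coefficient of $t^2$ is then $e$ minus the number of $2$-cycles. There are $e-1$ of these between fixed vertices, and the others come in twos. So the coefficient is odd, contradicting (3).

Hence $T$ consists of pairs. As $\Gamma$ is a tree, we can give each live vertex a *phase* in $\mathbb Z/4$ that increases by $1$ along arrows and by $2$ under $\tau$. All cycles then have degree divisible by $4$. By (3), the weights of the cycles of degree $4$ sum to zero.

For a pair $v$ in $T$, let $p_v$ and $q_v$ count the two-arrow paths between its members in the two directions. The cycles of degree $4$ are as follows.

- With two $\tau$-edges: one for each $v$.
- With one $\tau$-edge: $p_v+q_v$ for each $v$.
- With four arrows: $\sum p_vq_v-(|T|-1)$ in total, where $|T|$ counts orbits. Indeed, since $\Gamma$ is a tree, two opposite vertices of such a cycle form a pair. The sum counts twice exactly the cycles formed by two adjacent pairs.

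Therefore $\sum_v(p_v-1)(q_v-1)=|T|-1$.

Let $v$ have $d_v$ neighbours in $T$ and $s_v$ single neighbours. Lemma 5(c) gives $\{p_v,q_v\}=\{d_v,\,d_v+s_v\}$. Subtracting $\sum(d_v-1)=|T|-2$, we obtain
$$\sum_{v}(d_v-1)(d_v+s_v-2)=1.$$
If $|T|=1$, this says $s_v=1$. Otherwise all terms are nonnegative, and an orbit with $d_v\ge3$ contributes at least $2$. So $T$ is a path, and the $s_v$ of its inner orbits sum to $1$.

In type $A$ there is at most one pair, and its neighbour is joined to it by $2$-cycles. So neither shape occurs. ∎

**Lemma 8.**

- **(a)** *A cap has only one hidden vertex, and two caps cannot share their single neighbour.*
- **(b)** *A fork has at most two hidden vertices. It has only one if its centre is adjacent to one of its ends.*

*Proof.* (a) A cap $\{V,W\}$ has arrows $V\to S\to W$, so $V$ is not hidden. Suppose $V'\to S\to W'$ is a second cap, and let $T$ be their union. For $\mathcal C_T$, the terms $Y_n$ for $W$ are $W,S,V',0$. Hence $W\rightsquigarrow\tau V'=W'$, and symmetrically $W'\rightsquigarrow W$. This contradicts Lemma 6.

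(b) Number the orbits of the fork $T$ as $1,\dots,m$, with the single $S$ attached to the centre $r$. Write $(j,p)$ for the vertex of orbit $j$ and phase $p$, giving $S$ phase $1$.

In the ladder of $S$ for $\mathcal C_T$, all summands of $Y_n$ have phase $1-n$. Let $y_n(j)$ count those in orbit $j$, and put $d=|j-r|$. As in Lemma 5(b), $y_{d+1}(j)=1$. For inner $j$, formula (1) and induction on $d$ give
$$y_{d+3}(j)\ge y_{d+2}(j-1)+y_{d+2}(j+1)-y_{d+1}(j)\ge1.$$
By Lemma 5(b), the only possible hidden vertices are thus $W=(1,3-r)$ and $W'=(m,2+r-m)$.

For the last claim we may assume $r=2$. Suppose that $W=(1,1)$ and $W'=(m,-m)$ are both hidden. Let $\mathcal C'$ have exactly the vertices of $T$ as its live vertices. For $\mathcal C'$, the ladder of a vertex of phase $p$ at one end runs straight to the other end and stops. The kernel $K'$ therefore contains $\tau Y_{m-1}$, which has phase $p-m-1$.

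So for $X=W$ the kernel $K'$ contains $W'$. For $X=W'$ it contains either $(1,1)=W$ or $(1,-1)$, and $\overline{\operatorname{Hom}}(W',(1,-1))\neq0$ by Lemma 5(b).

In each case $\overline{\operatorname{Hom}}(W\oplus W',K')\ne0$. By Lemma 6, the kernel $K$ has a summand in $T$. That summand is hidden, so it is $W$ or $W'$. Thus there is an infinite chain inside $\{W,W'\}$, a contradiction. ∎

## 5. Proof of Theorem B

Let $\Delta\subseteq\Gamma$ be the tree of pairs. It is $A_2$ for $E_6$ and $A_{n-2}$ for odd $D_n$. For even $D_n$, $E_7$ and $E_8$ it is the Dynkin diagram itself.

### Upper bounds

Assume $\operatorname{gl.dim}\Lambda<\infty$, and first let $M$ be faithful. Let $\Sigma$ be a connected component of the graph of pairs containing a live vertex, and let $h$ be its number of hidden vertices. By Lemmas 4 and 5(a) and Proposition 7,
$$\operatorname{gl.dim}\Lambda\le3+\max_\Sigma h,$$
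where an empty maximum is $0$. Every cap in $\Sigma$ is an *end* of $\Sigma$, meaning an orbit of degree at most $1$. The centre of a fork has degree at least $3$ in $\Gamma$.

**Type $A$.** There are no hidden vertices, so the bound is $3$.

In type $A_{2k}$, the indecomposables are the nested rings generated by $t^2$ and $t^{2j+1}$, for $0\le j\le k$. Replace $R$ by the smallest one occurring in $M$. This leaves $\Lambda$ unchanged. If the new ring is regular, then $\operatorname{gl.dim}\Lambda=1$. Otherwise $R\in\mathcal C$ and there are no singles, so every live vertex would be hidden. Hence $\ell=0$, and the bound is $2$.

**Type $E_6$.** There is no fork, and $\Delta=A_2$ has room for only one cap. So $h\le1$.

**Type $D_n$.** A branch point of $\Gamma$ has at most one neighbour that is not a leaf. Hence a fork contains a leaf adjacent to its centre. By Lemma 8, each cap or fork in $\Sigma$ has just one hidden vertex and contains an end of $\Sigma$.

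Two ends with a common neighbour cannot lie in different such blocks, since these would be caps sharing a single. Among any three ends of $\Sigma$, two have a common neighbour, so $h\le2$. For $n=4,5$, any two nonadjacent orbits of $\Delta$ have a common neighbour, so $h\le1$.

**Types $E_7,E_8$.** If $\Sigma$ contains no fork, then $h\le3$, since $\Sigma$ has at most three ends.

A fork must be centred at the branch point. In its presence, each arm of $\Delta$ contains at most one cap of $\Sigma$, and the arm of length one contains none. If the fork contains that arm, Lemma 8 gives $h\le1+2$. Otherwise the fork enters the arm of length two, leaving no room for a cap there, and $h\le2+1$.

**Nonfaithful $M$.** In this case $R$ is reducible, so $g\ge3$. The module $M$ is faithful over a union of some, but not all, of the branches. That curve has multiplicity at most $2$, so it is smooth or of type $A$. Hence $\operatorname{gl.dim}\Lambda\le3$.

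### All values occur

The value $0$ does not occur, since $0\ne\mathfrak m\Lambda\subseteq\operatorname{rad}\Lambda$. The normalization of $R$ gives $1$. The sum of all indecomposables gives $2$: here $\ell=0$, and an AR sequence yields a simple module of projective dimension $2$. If there is a pair, omitting one of its members from this sum gives $\ell=1$, and hence the value $3$.

A *comb with $c$ teeth* is a path $u_1,\dots,u_c$ with a further vertex $v_i$ attached to each $u_i$. For $c=1,2,3$ it is the diagram $A_2,A_4,E_6$. So $\Delta$ contains a comb with $c$ teeth whenever $1\le c\le g-3$.

Lift the path to $S_1\to\dots\to S_c$, and write $v_i=\{V_i,W_i\}$ with $V_i\to S_i\to W_i$. Let $M$ be the sum of all indecomposables other than the $S_i,V_i,W_i$. Modulo $\mathcal C$, and with $S_0=0$, we have
$$\theta V_i=0,\qquad\theta W_i=S_i,\qquad\theta S_i=V_i+S_{i-1},\qquad\tau S_i=0.$$
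By (1), the ladders are as follows.

| $X$ | $Y_0,Y_1,Y_2,\dots$ | live summands of the kernel |
|---|---|---|
| $V_i$ | $V_i,\ 0$ | $W_i$ |
| $S_i$ | $S_i,\ V_i+S_{i-1},\ \dots,\ V_1,\ 0$ | $W_1,\dots,W_i$ |
| $W_i$ | $W_i,\ S_i$, then the terms for $S_{i-1}$ | $W_1,\dots,W_{i-1}$ |

A longest chain is $V_c\rightsquigarrow W_c\rightsquigarrow\dots\rightsquigarrow W_1$, so $\ell=c+1$. Since $R\in\mathcal C$, Lemma 4 gives $\operatorname{gl.dim}\Lambda=c+3$. This realizes $4,\dots,g$. ∎
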